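# The quantum limit to motional decoherence in Rydberg atom simulators of spin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg atom arrays simulate quantum spin models, but the forces that accompany their interactions entangle the spins with atom motion. Semiclassical simulations [Zhang *et al.*, arXiv:2201.08463] found that heavier atoms, deeper traps and repulsive interactions each remove part of this decoherence, and squeezed motional states have since been proposed to remove more. Here we determine how much any preparation of the motion can remove. For an arbitrarily driven two-dimensional Ising model with the nonlinear van der Waals potential, we derive the exact leading term in inverse mass of the smallest error per atom. The lower bound covers entangled and non-Gaussian motional states, is uniform in system size, and is attained by a Gaussian state. We evaluate the limit for short quenches and long pulse trains, obtain its dependence on the sign of the interaction, and show that pulses addressed to one sublattice can evade it.

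## I. Introduction

Rydberg atoms in optical lattices and microtraps realize quantum Ising models with hundreds of spins [1–3]. Their interactions depend steeply on distance, so uncertain positions make the couplings uncertain, and the resulting forces record the spin configuration in the motion.

Guardado-Sanchez *et al.* [4] attributed strong decoherence in a lithium lattice to this mechanism. Zhang, Yuan, Sundar and Hazzard [5] supported that explanation with the discrete truncated Wigner approximation. At the parameters they simulated, a larger mass, a deeper trap and a repulsive interaction all helped, but none removed the error.

Later work has observed strong spin-motion coupling [6] and analyzed it for pairs and chains [7,8]. Motional squeezing has been demonstrated for single atoms [9] and proposed for the collective modes of an array [10], and a motional echo has been designed for two-atom gates [11]. Rong and Rychkov [12] estimated the best initial wave-packet width by balancing position spread against velocity spread. Rigorous stability results for analog simulators bound errors from above [13,14]. To our knowledge, the smallest motional error that a driven many-body simulator can reach has not been determined.

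In this paper, we determine it. For atoms of mass $m$, lattice constant $a_l$ and interaction strength $J$, the minimum error per atom over all localized motional states is asymptotically
$$
(\Lambda-R)\,\eta,\qquad \eta=\frac{\hbar}{m a_l^2J}. \tag{1}
$$
Both $\Lambda$ and $R$ are given by force correlations of the ideal spin model. Reversing the interaction and the detuning preserves $\Lambda$ and reverses $R$.

We obtain Eq. (1) by applying the Robertson–Holevo uncertainty relation [15] to the exact operators that describe spin errors. Only their commutators need to be approximated, which is why the bound holds even for motional states in which perturbation theory for the error fails. The form of the answer is familiar from Melin's inequality for pseudodifferential operators [16]. Here it is established for interacting spins, with a remainder independent of the number of atoms.

Section II introduces the model and the method. Section III proves the limit and evaluates it. Section IV discusses trap depth, interaction sign and pulse design, and Sec. V concludes. The appendices prove the estimates.

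## II. Model and method

This section defines the model and its error [Sec. II A] and presents the tools used to bound the error [Sec. II B].

### A. Ising model with quantized motion

We consider $N=L^2$ atoms on a periodic square lattice with $L\ge4$. We set $\hbar=a_l=J=1$ and assume $\eta\le1$. The parameters of Ref. [5] give $\eta\approx5\times10^{-4}$ for the lithium lattice and $\eta\approx6\times10^{-7}$ for rubidium microtraps.

Atom $i$ has Rydberg occupation $n_i$, three-dimensional displacement $\mathbf u_i$ and velocity $\mathbf v_i$, with $[u_i^\alpha,v_j^\beta]=i\eta\delta_{ij}\delta_{\alpha\beta}$. The Hamiltonian is $H_0+H_m+W$, where
$$
\begin{aligned}
H_0&=\sum_i\Big[\frac{\Omega(t)}2\sigma_i^x-\Delta(t)n_i\Big]+s\sum_{\langle ij\rangle}n_in_j,\\
H_m&=\frac1{2\eta}\sum_i\big[\mathbf v_i^2+\kappa(t)\mathbf u_i^2\big],\\
W&=s\sum_{\langle ij\rangle}\big[V(\mathbf e_{ij}+\mathbf u_j-\mathbf u_i)-1\big]n_in_j
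+V_0\sum_{i,\alpha}\sin^2(\pi u_i^\alpha)(1-n_i).
\end{aligned}\tag{2}
$$
Here $\mathbf e_{ij}$ is the bond vector, and $s=+1$ or $-1$ for repulsion or attraction. The potential is $V(\mathbf r)=|\mathbf r|^{-6}$ for $|\mathbf r|\ge1/2$, with a fixed smooth continuation inside. The drive is piecewise continuous and may include instantaneous rotations.

The trap of depth $V_0$ acts only on ground-state atoms, while $\kappa(t)$ is an optional trap common to both states. Reference [5] takes $\kappa=0$ and expands the $\sin^2$ to second order.

We collect the $6N$ displacements and velocities into $\xi=(u,v)$ and write $[\xi_\mu,\xi_\nu]=i\eta\Theta_{\mu\nu}$. The spins start in the state $|0\rangle$ with no excitations. The motion starts in any state $\phi$, purified if it is mixed. Its width $w$ is defined by
$$
w^2=\max_\mu\langle\xi_\mu^2\rangle\ge\eta/2 ,
$$
and we call the state localized if $w\ll1$.

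A single correlation function can take its ideal value by accident, so we use an error that vanishes only for the ideal state. Let $U_0$ be the propagator of $H_0$ and $\rho$ the actual spin state, both at time $T$. We define
$$
\varepsilon=\operatorname{tr}\big(U_0^\dagger\rho\,U_0K\big),\qquad K=\frac1N\sum_in_i. \tag{3}
$$
This is the fraction of spins left flipped after a perfect reversal of the intended evolution. The infidelity $I$ is obtained by replacing $K$ with $1-|0\rangle\langle0|$, and $I/N\le\varepsilon\le I$.

### B. Uncertainty relation for spin errors

Under $H_m$ alone, $u(t)=c(t)u+d(t)v$. In free flight, $c=1$ and $d=t$. The force on atom $j$ at zero displacement is
$$
F_j^\alpha=6s\,n_j(n_{j-\alpha}-n_{j+\alpha})\quad(\alpha=x,y),\qquad F_j^z=0 .
$$
A time argument on a spin operator denotes evolution under $H_0$. Define
$$
A_j^\alpha=\int_0^T\!c(t)F_j^\alpha(t)\,dt,\qquad B_j^\alpha=\int_0^T\!d(t)F_j^\alpha(t)\,dt .
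$$
With $X=(A,B)$, let $G_{\mu\nu}=\langle0|X_\mu KX_\nu|0\rangle$. The coefficients in Eq. (1) are
$$
\Lambda=\tfrac12\big\|(\operatorname{Re}G)^{1/2}\Theta(\operatorname{Re}G)^{1/2}\big\|_1,\qquad
R=\sum_{j,\alpha}\operatorname{Im}\langle0|A_j^\alpha KB_j^\alpha|0\rangle. \tag{4}
$$
We write $\varepsilon_*=\Lambda-R$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms, so $\Lambda$ is the sum of the symplectic eigenvalues of $\operatorname{Re}G$.

Let $U$ be the full propagator and $S_i=U^\dagger U_0\sigma_i^-U_0^\dagger U$. For orthonormal spin states $|k\rangle$, which may depend on $i$, the error operators $M_{ik}=\langle k|S_i|0\rangle$ act on the motion alone. Bessel's inequality gives
$$
N\varepsilon=\sum_i\|S_i|0\rangle\phi\|^2\ge\sum_{i,k}\|M_{ik}\phi\|^2. \tag{5}
$$

Write $M_{ik}=Z_{ik1}+iZ_{ik2}$ with Hermitian $Z$'s, and let $\Gamma_{ab}=-i\langle[Z_a,Z_b]\rangle$. The matrices $\operatorname{Re}\langle Z_aZ_b\rangle\pm i\Gamma_{ab}/2$ are both positive semidefinite. Their diagonal elements in an eigenbasis of $i\Gamma$ give $\sum_a\langle Z_a^2\rangle\ge\|\Gamma\|_1/2$ [15]. Since $M^\dagger M=Z_1^2+Z_2^2+i[Z_1,Z_2]$,
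$$
\sum_{i,k}\|M_{ik}\phi\|^2\ge\Phi(\Gamma)\equiv\tfrac12\|\Gamma\|_1-\sum_{i,k}\Gamma_{ik1,ik2}. \tag{6}
$$
This inequality is exact, and $|\Phi(\Gamma)-\Phi(\Gamma')|\le\|\Gamma-\Gamma'\|_1$.

To first order in $\xi$, $M_{ik}=\sum_\mu\langle k|i\sigma_i^-X_\mu|0\rangle\xi_\mu$. With a complete basis, this approximation gives
$$
\varepsilon_{\rm lin}=\sum_{\mu\nu}G_{\mu\nu}\langle\xi_\mu\xi_\nu\rangle
=\langle\xi^{\mathsf T}(\operatorname{Re}G)\xi\rangle-\eta R. \tag{7}
$$
It has the form $Z=z\xi$ with a real matrix $z$ obeying $z^{\mathsf T}z=N\operatorname{Re}G$. The polar decomposition of $z$ gives $\Phi(z\Theta z^{\mathsf T})=N\varepsilon_*$, so $\varepsilon_{\rm lin}\ge\eta\varepsilon_*$. We will also use
$$
\|z\Theta z^{\mathsf T}-z'\Theta z'^{\mathsf T}\|_1\le(\|z\|_2+\|z'\|_2)\,\|z-z'\|_2. \tag{8}
$$

Equation (7) alone does not bound the true error, because the omitted terms can exceed $\eta$ for broad or heavy-tailed states. Two estimates close this gap. In them, $C$ denotes a constant and $P$ a polynomial of fixed degree. The constant and the coefficients are independent of $N$, $\eta$, $\phi$ and the drive. They grow at most polynomially with $T$, $V_0$ and $\max_t(|c|+|d|)$.

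The first estimate holds for every state with $w\le1$. For each integer $r\ge1$, the states $|k\rangle$ can be chosen so that the exact error operators satisfy
$$
|\Phi(\Gamma)-\eta N\varepsilon_*|\le\eta N\,P(r)\,(w+e^{-r/2}). \tag{9}
$$

The second holds for centered Gaussian states with $\lambda=w+V_0w^2\le1$:
$$
|\sqrt\varepsilon-\sqrt{\varepsilon_1}|\le\lambda^2P(\ln\lambda^{-1}), \tag{10}
$$
$$
\varepsilon_1=\frac1N\sum_i\Big\|\sigma_i^-\Big[\sum_\mu X_\mu\xi_\mu+\pi^2V_0\sum_j\int_0^T\!n_j(t)\,\mathbf u_j(t)^2dt\Big]|0\rangle\phi\Big\|^2. \tag{11}
$$
The polynomial in Eq. (10) is also independent of $V_0$, and $|\sqrt{\varepsilon_1}-\sqrt{\varepsilon_{\rm lin}}|\le CV_0w^2$. Appendices A–C prove these statements.

## III. Results: The limit in quenches and pulse trains

### A. The quantum limit

**Theorem.** *For the model (2), with any drive and any $N$, every initial motional state satisfies*
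$$
\varepsilon\ge\eta\,(\varepsilon_*-C\sqrt w). \tag{12}
$$
*There is a pure Gaussian state with $w\le C\eta^{3/8}$ for which*
$$
\varepsilon\le\eta\,(\varepsilon_*+C\eta^{1/5}). \tag{13}
$$

The correction in Eq. (12) is small whenever the atoms are localized. The width need not be comparable to the quantum scale $\sqrt\eta$, and no higher moments are assumed.

*Proof.* For $w\le1$, combine Eqs. (5), (6) and (9) with $r=1+\lceil2\ln w^{-1}\rceil$. Then $P(r)(w+e^{-r/2})\le C\sqrt w$, which gives Eq. (12). For $w>1$ the claim is trivial, because $\varepsilon_*\le\operatorname{tr}G\le C$ by Eq. (A3).

For Eq. (13), take $0<\delta\le1$ and consider the positive definite form $\xi^{\mathsf T}(\operatorname{Re}G+\delta/N)\xi$. By Williamson's theorem [17], it is equivalent to independent oscillators. It therefore has a unique Gaussian ground state with energy $\eta\Lambda_\delta$, where $\Lambda_\delta$ is the sum of its symplectic eigenvalues.

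Adding $\delta/N$ amounts to appending the rows of $\sqrt\delta\,\mathbb 1$ to $z$. Equations (8) and (A3) thus give $\Lambda_\delta\le\Lambda+C\sqrt\delta$. In the ground state,
$$
\varepsilon_{\rm lin}+\frac\delta N\sum_\mu\langle\xi_\mu^2\rangle\le\eta(\varepsilon_*+C\sqrt\delta). \tag{14}
$$
In particular, $\eta\varepsilon_*=\inf_\phi\varepsilon_{\rm lin}\ge0$.

The ground state is translation invariant and has $\varepsilon_{\rm lin}\ge\eta\varepsilon_*$, so Eq. (14) implies $w^2\le C\eta/\sqrt\delta$. Choose $\delta=\sqrt\eta$. Then $w\le C\eta^{3/8}$ and $\varepsilon_{\rm lin}\le\eta(\varepsilon_*+C\eta^{1/4})$. If $\lambda\le1$, Eq. (10) gives $\sqrt\varepsilon\le\sqrt{\varepsilon_{\rm lin}}+C\eta^{7/10}$, and squaring proves Eq. (13). If $\lambda>1$, then $\eta\ge1/C$ and Eq. (13) follows from $\varepsilon\le1$. ∎

The theorem also holds for the infidelity, with $N$-dependent constants. One replaces the operators $\sigma_i^-/\sqrt N$ by the single operator $1-|0\rangle\langle0|$ and omits the spatial truncation in the appendices. We call the resulting coefficient $I_*$. Equation (7) shows that $\varepsilon_*\ge I_*/N$.

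Two simpler preparations provide a comparison. Let $G_{uu}$, $G_{uv}$ and $G_{vv}$ be the traces of the blocks of $\operatorname{Re}G$. If every coordinate is independently prepared in the same centered state,
$$
\varepsilon_{\rm lin}=G_{uu}\langle u^2\rangle+G_{uv}\langle uv+vu\rangle+G_{vv}\langle v^2\rangle-\eta R .
$$
The ground state of a trap of frequency $\omega$ has $\langle u^2\rangle=\eta/(2\omega)$, $\langle v^2\rangle=\eta\omega/2$ and no cross term. Optimizing $\omega$, which is the many-body version of the balance in Ref. [12], gives the coefficient
$$
\varepsilon_{\rm trap}=\sqrt{G_{uu}G_{vv}}-R. \tag{15}
$$
One can instead use wave packets that would focus in free flight at time $G_{uv}/G_{uu}$. These are Yuen's contractive states [18], and they give
$$
\varepsilon_{\rm focus}=\sqrt{G_{uu}G_{vv}-G_{uv}^2}-R. \tag{16}
$$

### B. Sudden quench

For a quench with constant $\Omega\neq0$ and $\Delta$, and with $\kappa=0$, no localized preparation eliminates the error of order $\eta$. Appendix D shows that $\varepsilon_*>0$ at every duration outside a discrete set, both for each $N$ and in the limit $N\to\infty$.

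At short times the limit has a closed form. Define $\nu=2s/3-\Delta$ and the $2\times2$ matrices
$$
D_{\alpha\beta}=4\delta_{\alpha\beta}\sin^2(k_\alpha/2),\qquad E_{\alpha\beta}=4\sin k_\alpha\sin k_\beta .
$$
Then, uniformly in $N$,
$$
\varepsilon_*=\frac{3\Omega^4T^8}{160}\Bigg[\frac1N\sum_{\mathbf k}\operatorname{tr}\sqrt{\nu^2D^2+\frac{\Omega^2}8D^{1/2}ED^{1/2}}-4\nu\Bigg]+O(T^9), \tag{17}
$$
where $\mathbf k$ runs over the Brillouin zone. The two simpler preparations give
$$
\varepsilon_{\rm trap}\simeq\frac32\Omega^4T^7,\qquad
\varepsilon_{\rm focus}\simeq\frac{3\Omega^4T^8}{40}\Big[\sqrt{\nu^2+\Omega^2/8}-\nu\Big]. \tag{18}
$$
Focusing gains a full power of $T$ over the best trap ground state. Collective squeezing then strictly lowers the prefactor, to the value in Eq. (17).

### C. Long pulse train

The limit can also be evaluated at $JT\gg1$, where the truncated Wigner approximation is uncontrolled. Consider $\ell$ periods, each consisting of a global $\pi/2$ pulse followed by interaction for a time $\pi$ at $\Omega=\Delta=0$. Every period applies a controlled-$Z$ gate to every bond. For $\kappa=0$ and $L>4\ell$, Appendix E gives
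$$
\varepsilon_*\ge\frac{I_*}N=3\sqrt3\,\pi^3\,\ell\sqrt{\ell^2-1}. \tag{19}
$$
The coefficient of the unavoidable error thus grows at least quadratically with duration.

For the infidelity, independent wave packets focused at $T/2$ attain the limit, so entangling the motion gives no further gain. For $\ell\ge2$, the best trap ground state is worse by the factor
$$
\sqrt{\frac{4\ell^2-1}{\ell^2-1}}>2. \tag{20}
$$
With the rubidium parameters of Ref. [5], the leading term $\eta I_*/N$ is about 1% at $\ell=10$, or $T\approx2.6\ \mu$s.

## IV. Consequences for lattices and tweezers

We now revisit the three remedies of Ref. [5], and then ask what is needed to go below the limit.

### A. Mass and trap depth

A trap that acts only on the ground state has an optimal depth if it is left on. Take $\kappa=0$ and start in the harmonic ground state, for which $\omega^2=2\pi^2\eta V_0$. In the range $\eta\ll\omega\ll1$, $\lambda$ is of order $\sqrt{\eta/\omega}+\omega$, so Eq. (10) applies.

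The cross term in Eq. (11) vanishes because odd Gaussian moments vanish. Replacing $\mathbf u_j(t)$ by $\mathbf u_j$ in the trap term changes its norm by $O(\omega^2)$. The shifts $\pi^2V_0\mathbf u_j^2$ are independent, with mean $3\omega/4$ and variance $3\omega^2/8$. With $Y_j=\int_0^Tn_j(t)dt$ and $Y=\sum_jY_j$, define
$$
h=\tfrac38\sum_j\langle0|Y_jKY_j|0\rangle+\tfrac9{16}\langle0|YKY|0\rangle .
$$
Whenever $G_{uu}$ and $h$ are positive,
$$
\varepsilon=\Big[\frac{G_{uu}\eta}{2\omega}+h\omega^2\Big][1+o(1)]. \tag{21}
$$

At fixed depth the error falls as $m^{-1/2}$. Within the stated range, the best frequency obeys $\omega^3=G_{uu}\eta/(4h)$. This corresponds to $V_0\propto m^{1/3}$ and gives
$$
\varepsilon\simeq3\,(hG_{uu}^2\eta^2/16)^{1/3}\propto m^{-2/3}.
$$
Beyond this depth, the differential light shift increases the error. Switching the trap off improves the scaling to $m^{-1}$, which by Eq. (12) is optimal whenever $\varepsilon_*>0$.

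### B. Sign of the interaction

Under $(s,\Delta)\to(-s,-\Delta)$, the Hamiltonian $H_0$ becomes $-QH_0Q$ with $Q=\prod_i\sigma_i^z$. Since $H_0$ is real in the occupation basis, $U_0\to Q\overline{U_0}Q$ and $X\to-Q\overline XQ$, where the bar denotes complex conjugation. Hence $G\to\overline G$, which preserves $\Lambda$ and reverses $R$. For any motional state,
$$
\varepsilon_{\rm lin}^{\rm attractive}-\varepsilon_{\rm lin}^{\rm repulsive}=2\eta R^{\rm repulsive}. \tag{22}
$$
The two quantum limits differ by the same amount. This asymmetry is independent of temperature and is separate from any asymmetry caused by a differential light shift.

For a short quench, $R\simeq3\nu\Omega^4T^8/40$. Repulsion is therefore favored when its detuning satisfies $\Delta<2J/3$, in the direction found in Ref. [5]. For $\Delta>2J/3$ the preference is reversed.

### C. Evading the limit

The limit depends on the drive, so a different drive producing the same ideal evolution can have a smaller one. With pulses that address one sublattice, the linear error of any pulse train can be cancelled on all bonds at once. The construction adapts Jones's composite Ising gate [19] to a lattice of moving atoms. We take $\kappa=V_0=0$ and $L$ even.

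Define a segment of length $\tau$ as undriven evolution with global $\pi$ pulses at $\tau/4$ and $3\tau/4$. In
$$
n_in_j=\tfrac14(1+\sigma_i^z+\sigma_j^z+\sigma_i^z\sigma_j^z),
$$
the single-spin terms then have zero integral and zero first moment in time. They drop out of both $A$ and $B$. The ideal segment is $\exp(-is\tau\sum_{\langle ij\rangle}\sigma_i^z\sigma_j^z/4)$ up to a phase. At $\tau=2\pi$ it is proportional to the identity, since every site has four neighbors.

Replace an interaction interval of length $\theta\le2\pi$ by six segments,
$$
[\theta/2]\,[2\pi]_+\,[2\pi]_-\,[2\pi]_-\,[2\pi]_+\,[\theta/2]. \tag{23}
$$
The subscripts denote conjugation by a rotation of one sublattice, $\sigma_i^z\to\cos\varphi\,\sigma_i^z\pm\sin\varphi\,\sigma_i^x$, with $\cos\varphi=-\theta/(8\pi)$. A final global $z$ rotation makes the ideal evolution equal to the original one.

The coefficient of $\sigma_i^x\sigma_j^z$ integrates to zero. So does that of $\sigma_i^z\sigma_j^z$, because $\theta+8\pi\cos\varphi=0$. Both coefficients are symmetric about the midpoint, so their first moments vanish as well. Thus $A=B=0$, and Eq. (10), whose proof allows site-dependent drives, gives
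$$
\varepsilon\le w^4P(\ln w^{-1}) \tag{24}
$$
for every centered Gaussian state with $w\le1$, including thermal states. For $w^2=O(\eta)$ the error is $O(m^{-2})$ up to logarithms. The cost is an extra time $8\pi/J$ per interval.

No global drive achieves this operator cancellation in free flight. Let $\Pi$ be the lattice reflection exchanging $j$ and $j+\alpha$. It commutes with every globally driven $U_0$, so $\operatorname{tr}(\Pi O)/\operatorname{tr}\Pi$ is conserved for every spin operator $O$. This ratio equals $1/2$ for $n_jn_{j+\alpha}$ and $1/4$ for $n_jn_{j-\alpha}$. It therefore equals $-3sT/2$ for $A_j^\alpha$. Since $A_j^\alpha$ is traceless, it is neither zero nor any other multiple of the identity.

## V. Conclusion

We have found the leading motional error that remains in a Rydberg Ising simulator after the best localized preparation of the motion. It is fixed by the force correlations of the ideal model, scales as $1/m$, and is reached by a Gaussian state. The trends with mass, depth and interaction sign seen numerically in Ref. [5] now have explicit asymptotic laws, which also show where the last two trends reverse.

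The results are asymptotic. We have not optimized the remainder constants, so the number quoted in Sec. III C is a leading term and not a certified bound for that apparatus. Like Ref. [5], we omit photon recoil and interactions beyond nearest neighbors. We also omit Rydberg decay, which will limit the useful length of sequence (23). An open practical question is how closely methods such as those of Refs. [9,10] can approach the optimal states.

## Appendix A: Locality

We work in the interaction picture of $H_m$, which leaves $S_i$ unchanged. Then $U$ is generated by $H_0+W(t)$, with $W(t)=\sum_bO_b\,g_b(t)$. The label $b$ runs over bonds and sites, $O_b$ is $n_in_j$ or $1-n_i$, and $g_b(t)$ is the corresponding function in Eq. (2) evaluated at $u(t)$. Each $g_b$ vanishes at $u=0$ and is bounded together with its derivatives.

We use the Lieb–Robinson bound in the following form [20]. Consider bounded on-site and nearest-neighbor terms, piecewise strongly continuous in time, on site Hilbert spaces of any dimension. Take two operators of unit norm on sites or bonds a distance $x$ apart, and evolve one for a time $t$. Their commutator has norm at most a constant times $e^{-(x-v_{\rm LR}t)}$. The constant and $v_{\rm LR}$ depend only on the norm of the nearest-neighbor terms. By Duhamel's formula, deleting all terms beyond distance $x$ changes the evolved operator by at most this exponential times a polynomial in $x$ and $t$.

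For each site $i$, a superscript $r$ means that only the terms of $H_0$ and $W$ within distance $r_0+r$ of $i$ are kept, where $r_0=4v_{\rm LR}T+4$. There are at most $P(r)$ such terms. Since $S_i$ is $\sigma_i^-$ evolved locally for a total time $2T$,
$$
\|S_i-S_i^r\|\le P(r)e^{-r}. \tag{A1}
$$

Set $O_b^r=0$ for deleted terms. Since $\sigma_i^-O_b(t)|0\rangle=[\sigma_i^-,O_b(t)]|0\rangle$,
$$
\sum_b\|\sigma_i^-O_b(t)|0\rangle\|\le C,\qquad
\sum_b\|\sigma_i^-[O_b(t)-O_b^r(t)]|0\rangle\|\le P(r)e^{-r/2}. \tag{A2}
$$
For the second inequality, use the deletion bound when $b$ is within $(r_0+r)/2$ of $i$, and bound the two commutators separately otherwise. Equations (A1) and (A2) are independent of all on-site terms, including $V_0$.

Each $X_\mu$ is a time integral of at most two bond operators. Define $z^r$ from the vectors $i\sigma_i^-X_\mu^r|0\rangle$ in the same way as $z$. Equation (A2) then gives
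$$
\|z\|_2\le C\sqrt N,\qquad\|z-z^r\|_2\le\sqrt N\,P(r)e^{-r/2}. \tag{A3}
$$

## Appendix B: Commutators of the exact error operators

This appendix proves Eq. (9). Let $\partial_\mu$ denote the derivative of an operator under the translation $\xi_\mu\to\xi_\mu+x$, which is a unitary conjugation. Let $|O|_k$ be the largest norm of a $k$th partial derivative of $O$, and define
$$
\{O,O'\}=\sum_{\mu\nu}\Theta_{\mu\nu}\,\partial_\mu O\,\partial_\nu O' .
$$

**Derivatives.** In the truncated model,
$$
\partial_\mu U=-i\int_0^TU(T,t)\,\partial_\mu W(t)\,U(t,0)\,dt. \tag{B1}
$$
Differentiating again shows that $|S_i^r|_1$ and $|S_i^r|_2$ are at most $P(r)$. Taylor's formula gives $|O|_1\le2\|O\|/x+x|O|_2/2$ for every $x>0$. With $x=e^{-r/2}$ and Eq. (A1), this yields
$$
|S_i^r-S_i^{r-1}|_1\le P(r)e^{-r/2}. \tag{B2}
$$

**Commutators.** Let $O$ act on the motion only. Conjugation by $e^{iq\cdot\xi}$ translates $\xi$ by a vector of length $\eta|q|$. For $q$ supported on the coordinates of one bond, Taylor's formula gives
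$$
\|[e^{iq\cdot\xi},O]\|\le C\eta|q||O|_1,\qquad
\|[e^{iq\cdot\xi},O]-i\eta\{e^{iq\cdot\xi},O\}\|\le C\eta^2|q|^2|O|_2 .
$$
Every $g_b(t)$ is a superposition of such exponentials, with a Fourier measure whose moments are finite. For bonds, this holds because all derivatives of $V$ are integrable. The same bounds therefore hold for $g_b(t)$, without the powers of $|q|$.

Now use the identity
$$
[U,O]=-i\int_0^TU(T,t)\,[W(t),O]\,U(t,0)\,dt .
$$
It first gives $\|[U,O]\|\le\eta P(r)|O|_1$, also for shorter time intervals. Next replace $[W,O]$ by $i\eta\{W,O\}$ and move $\partial_\nu O$ to the right of $U(t,0)$. Each step costs at most $\eta^2P(r)|O|_2$, and by Eq. (B1) the result is $i\eta\{U,O\}$. The same argument applies to $U^\dagger$. The product rule, with one more reordering of this kind, gives
$$
\|[S_i^r,O]\|\le\eta P(r)|O|_1,\qquad
\|[S_i^r,O]-i\eta\{S_i^r,O\}\|\le\eta^2P(r)|O|_2. \tag{B3}
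$$
These bounds pass to adjoints and to spin matrix elements.

**Action on a localized state.** For any unit spin vector $\chi$, Duhamel's formula and $\|g_b(t)\phi\|\le Cw$ give
$$
\|[U(t,t')-U_0(t,t')]\chi\phi\|\le P(r)w .
$$
The same bound holds for the difference between $\partial_\mu W(t)$ and its value at $\xi=0$.

By Eq. (B1), $\partial_\mu S_i^r$ is an integral of products of such factors. Replace each factor by its value at $\xi=0$, working from right to left. Each difference then acts on a spin vector times $\phi$. After all replacements the operator is $i[\sigma_i^-,X_\mu^r]$, so
$$
\|(\partial_\mu S_i^r-i[\sigma_i^-,X_\mu^r])\chi\phi\|\le P(r)w. \tag{B4}
$$
The same argument applies to the adjoint.

**Summation.** For each $i$, choose the states $|k\rangle$ to be an orthonormal basis of the span of the vectors $\sigma_i^-X_\mu^r|0\rangle$. There are at most $P(r)$ of them. Restricting $z^r$ to this basis does not change $\Phi(z^r\Theta z^{r\mathsf T})$, which depends only on the Gram matrix of these vectors.

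Keeping this basis fixed, let $Z^p$ and $\Gamma^p$ be built from $S_i^p$, for $p\ge r$. Equations (B3) and (B4), together with $\eta\le2w^2$, show that each entry of $\Gamma^r-\eta z^r\Theta z^{r\mathsf T}$ has modulus at most $\eta P(r)w$. An entry vanishes unless the two truncation regions overlap, so at most $NP(r)$ entries are nonzero. The trace norm is bounded by the sum of the moduli of the entries. Hence
$$
\|\Gamma^r-\eta z^r\Theta z^{r\mathsf T}\|_1\le\eta NP(r)w. \tag{B5}
$$

To remove the truncation, write
$$
[Z_a^p,Z_b^p]-[Z_a^{p-1},Z_b^{p-1}]=[Z_a^p-Z_a^{p-1},Z_b^p]+[Z_a^{p-1},Z_b^p-Z_b^{p-1}] .
$$
By Eqs. (B2) and (B3), this has norm at most $\eta P(p)e^{-p/2}$. It is nonzero for at most $NP(p)$ pairs $(a,b)$. Summing over $p>r$ gives
$$
\|\Gamma-\Gamma^r\|_1\le\eta NP(r)e^{-r/2}. \tag{B6}
$$
Finally, Eqs. (8) and (A3) give $|\Phi(z^r\Theta z^{r\mathsf T})-N\varepsilon_*|\le NP(r)e^{-r/2}$. Together with Eqs. (B5) and (B6), this proves Eq. (9).

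## Appendix C: Expansion for Gaussian states

In the truncated model, let $U_I=U_0^\dagger U$, which is generated by $W_I(t)=\sum_bO_b^r(t)g_b(t)$. Then $\|S_i^r|0\rangle\phi\|=\|\sigma_i^-U_I|0\rangle\phi\|$, and
$$
U_I=1-i\int_0^TW_I(t)\,dt-\int_{0<t'<t<T}U_I(T,t)W_I(t)W_I(t')\,dt\,dt'. \tag{C1}
$$

By Wick's theorem, a product of $k$ displacement components applied to $\phi$ has norm at most $Cw^k$, for $k\le4$. We have $|g_b|\le C|u|$ on bonds and $|g_b|\le CV_0|u|^2$ on sites.

To bound $\|g_b(t)g_{b'}(t')\phi\|$, apply these inequalities to the left factor and commute the resulting one or two displacements through $g_{b'}(t')$. Each commutator replaces a displacement by a factor $O(\eta)$ and differentiates $g_{b'}$. This removes at most two powers of $w$ from the estimate, and $\eta\le2w^2$ restores them. Therefore
$$
\|g_b(t)g_{b'}(t')\phi\|\le C\lambda^2,
$$
with $C$ independent of $V_0$. The last term of Eq. (C1) thus contributes at most $P(r)\lambda^2$.

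In the middle term, replace the bond functions by their linear parts and the site functions by their quadratic parts. This costs at most $P(r)(w^2+V_0w^4)\le P(r)\lambda^2$. Removing the truncation costs at most $P(r)(e^{-r}+\lambda e^{-r/2})$ by Eqs. (A1) and (A2). The vector that remains is $i$ times the one in Eq. (11).

Choosing $r=1+\lceil2\ln\lambda^{-1}\rceil$ and taking the root mean square over sites proves Eq. (10). By Eq. (A2), the trap term in Eq. (11) has norm at most $CV_0w^2$.

## Appendix D: Force correlations after a quench

Label spin states by their excited sites. One excitation has energy $E_1=-\Delta$, and two neighboring excitations have energy $E_2=s-2\Delta$. For a bond $\langle ij\rangle$, Taylor expansion gives
$$
n_in_jU_0(t)|0\rangle=-\frac{\Omega^2t^2}4\Big[\Big(1-\frac{it(E_1+E_2)}3\Big)|ij\rangle-\frac{i\Omega t}2\sum_{l\ne i,j}|ijl\rangle\Big]+O(t^4).
$$
Applying $U_0^\dagger(t)$ cancels the triple excitations at this order and leaves
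$$
(n_in_j)(t)|0\rangle=-\frac{\Omega^2t^2}4\Big[(1+i\nu t)|ij\rangle+\frac{i\Omega t}2(|i\rangle+|j\rangle)\Big]+O(t^4),
$$
where $\nu=(2E_2-E_1)/3$. The Taylor remainder is an integral of evolved local operators. It is therefore summable as in Eq. (A2), uniformly in $N$.

Define $|d_{j\alpha}\rangle=|j-\alpha,j\rangle-|j,j+\alpha\rangle$ and $|e_{j\alpha}\rangle=|j-\alpha\rangle-|j+\alpha\rangle$. Their Gram matrices have Fourier symbols $D$ and $E$, each with average trace 4. The canonical change of variable $y=u+3Tv/4$ turns $Au+Bv$ into $Ay+B'v$, where
$$
A|0\rangle=-\frac{s\Omega^2T^3}2|d\rangle+O(T^4),\qquad
B'|0\rangle=-\frac{3is\Omega^2T^5}{160}\Big(\nu|d\rangle+\frac\Omega2|e\rangle\Big)+O(T^6). \tag{D1}
$$

After the canonical rescaling $(y,v)\to(y/T,Tv)$, both coefficients are of order $T^4$ with corrections $O(T^5)$. By Eq. (8), the corrections change $\varepsilon_*$ by $O(T^9)$.

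The operator $K$ equals $2/N$ on the states $|d\rangle$ and $1/N$ on the states $|e\rangle$. The leading off-diagonal block of $G$ is purely imaginary and gives $R\simeq3\nu\Omega^4T^8/40$. The leading diagonal blocks are
$$
G_1=\frac{\Omega^4T^6}{2N}D,\qquad
G_2=\frac{9\Omega^4T^{10}}{12800\,N}\Big(\nu^2D+\frac{\Omega^2}8E\Big).
$$
Thus $\Lambda\simeq\|G_2^{1/2}G_1^{1/2}\|_1$, which proves Eq. (17).

Equation (18) follows from Eqs. (15) and (16), using $G_{uu}\simeq\operatorname{tr}G_1$, $G_{vv}\simeq(3T/4)^2G_{uu}$ and $G_{uu}G_{vv}-G_{uv}^2\simeq\operatorname{tr}G_1\operatorname{tr}G_2$. The Cauchy–Schwarz inequality $\|G_2^{1/2}G_1^{1/2}\|_1\le\sqrt{\operatorname{tr}G_1\operatorname{tr}G_2}$ is strict because $G_1$ and $G_2$ are not proportional. This proves the advantage of collective squeezing.

**Positivity at later times.** Consider two of the linear error operators at site $i$,
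$$
M_1=\sum_\mu\langle i,i+x|X_\mu|0\rangle\xi_\mu,\qquad M_2=\sum_\mu\langle i|X_\mu|0\rangle\xi_\mu .
$$
Their commutator is a number $\eta f(T)$, and Eq. (D1) gives $f(T)=-3\Omega^5T^8/640+O(T^9)$.

Let $\beta=\|M_1\phi\|^2+\|M_2\phi\|^2$. Since $|[M_k,M_k^\dagger]|\le C\eta$, we have $\|M_k^\dagger\phi\|^2\le\beta+C\eta$. The Cauchy–Schwarz inequality then gives
$$
\eta|f(T)|\le2\sqrt{\beta(\beta+C\eta)} .
$$
This holds at every site and for every state with finite $w$. Hence $\varepsilon_*=\inf_\phi\varepsilon_{\rm lin}/\eta$ has a positive lower bound, depending only on $|f(T)|$ and $C$, whenever $f(T)\ne0$. For finite $N$, $f$ is entire and not identically zero, so its zeros are isolated.

For $N\to\infty$, we use the standard fact that the commutator series for $O_b(i\tau)$ converges geometrically for small $|\tau|$, uniformly in $N$ [21]. Its $n$th term is supported within distance $n$ of $b$. With the Lieb–Robinson bound, this makes $\|\sigma_i^-O_b(t+i\tau)|0\rangle\|$ decay exponentially with the distance from $b$ to $i$.

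The functions $f$ are therefore locally bounded in a strip around the real axis, uniformly in $N$. They converge for real $T$ by locality. Vitali's theorem gives an analytic limit with the same $T^8$ coefficient, so its zeros are also isolated.

## Appendix E: Force correlations in the pulse train

Up to phases, a Pauli string is described by two Laurent polynomials over $\mathbb F_2$ that list the positions of its $\sigma^x$ and $\sigma^z$ factors [22]. Let $p=x+x^{-1}+y+y^{-1}$. The pulse and the layer of controlled-$Z$ gates act on this pair by
$$
\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\p&1\end{pmatrix}.
$$
Their product has trace $p$ and determinant 1. During period $k$, the operator $\sigma^z(t)$ at the origin therefore flips the sites listed by $q_k$, where
$$
q_0=0,\qquad q_1=1,\qquad q_{k+1}=pq_k+q_{k-1}.
$$

By induction, the convex hull of these sites is the diamond of radius $k-1$. For a bond operator $\sigma^z_j\sigma^z_{j+\alpha}$, the polynomial is multiplied by $1+x$ or $1+y$, which adds a horizontal or vertical unit segment to the diamond. The hull thus determines the period, the type of operator and its position. For $L>4\ell$ the periodic boundary creates no coincidences.

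Consequently, the states $\sigma_j^z(t)|0\rangle$ and $(\sigma_j^z\sigma_{j+\alpha}^z)(t)|0\rangle$, taken over all periods, are orthonormal and orthogonal to $|0\rangle$. The force is
$$
F_j^\alpha=\frac{3s}2(1+\sigma_j^z)(\sigma_{j-\alpha}^z-\sigma_{j+\alpha}^z).
$$
Forces in different periods are therefore uncorrelated. Within a period their Gram matrix is the real matrix $\frac94(D+E)$, whose trace is $18N$.

For the infidelity, this gives
$$
G=\mathcal T\otimes\tfrac94(D+E),\qquad
\mathcal T=\pi^2\sum_{k=1}^\ell\begin{pmatrix}1&t_k\\t_k&t_k^2\end{pmatrix},\qquad t_k=\pi\big(k-\tfrac12\big).
$$
Since $G$ is real, $R=0$, and Eq. (4) gives $I_*=18N\sqrt{\det\mathcal T}$. This coincides with Eq. (16), with focus time $\mathcal T_{12}/\mathcal T_{11}=T/2$. Finally,
$$
\det\mathcal T=\frac{\pi^6\ell^2(\ell^2-1)}{12},\qquad
\mathcal T_{11}\mathcal T_{22}=\frac{\pi^6\ell^2(4\ell^2-1)}{12},
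$$
which prove Eqs. (19) and (20).
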